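\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Embedded primes of initial ideals of toric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
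By a theorem of Brun and R\"omer, the minimal primes of an initial ideal of a toric complex correspond to the maximal faces of a regular subdivision. We extend this correspondence to all associated primes and determine which sets of faces arise. They satisfy a sharp chain condition, which for monomial initial ideals of toric ideals is the chain theorem of Ho\c{s}ten and Thomas. We prove the converse: on every regular triangulation of a fan this condition is the only restriction. In the standard graded case we bound the exponents and lengths of the primary components by the volume, with the optimal order of growth in each dimension.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the part of an initial ideal of a toric complex that is lost on passing to the radical. Extending a theorem of Sturmfels \cite[Theorem 8.3]{ST}, Brun and R\"omer \cite[Theorem 5.11]{BR} proved that the radical defines the face ring of a regular subdivision. This describes the minimal primes. Our main result says which embedded primes can accompany them, and a second result says how large the primary components can be.

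We need some notation to state them. Let $K$ be a field, let $T$ be a toric complex with set of generators $X$ and face ring $K[X]/I_T$, and let $\omega\colon X\to\R$ be any function. Each face $F$ of the $\omega$-subdivision $\sd_\omega T$ generates an affine monoid $M_F$. The kernel $P_F$ of the projection $K[X]\to K[M_F]$ is a prime ideal, and the theorem of Brun and R\"omer reads
$$
\rad(\ini_\omega(I_T))=\bigcap_{F\text{ maximal}}P_F .
$$

The ideal $\ini_\omega(I_T)$ need not be monomial. Group the exponent vectors of the monomials outside it into classes, two being in the same class if the monomials agree modulo $\ini_\omega(I_T)$. Let $\mu=\mu(T,\omega)$ be the supremum of the cardinalities of these classes, and let $\kappa=\kappa(T,\omega)$ be the largest dimension of their affine hulls. The initial ideal is monomial exactly when $\mu=1$, or equivalently $\kappa=0$.

We say that a set $\Ac$ of faces of $\sd_\omega T$ has the \emph{$m$-chain property} if it contains all maximal faces and if every other $F\in\Ac$ is properly contained in some $H\in\Ac$ with $|H\setminus F|\le m$. If $T$ is embedded, a \emph{model} of $(T,\omega)$ is a pair $(T',\omega')$ such that $T'$ is an embedded toric complex with the same cones as $T$, and $\sd_{\omega'}T'$ has the same cones as $\sd_\omega T$.

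\begin{thm}\label{main}
Let $T$ be a toric complex, $\omega\colon X\to\R$ and $S=\sd_\omega T$.
\begin{enumerate}
\item There is an explicit minimal primary decomposition
$$\ini_\omega(I_T)=\bigcap_{F\in\Ac(T,\omega)}Q_F,$$
where $\Ac(T,\omega)$ is a set of faces of $S$ and $Q_F$ is $P_F$-primary.
\item The set $\Ac(T,\omega)$ has the $m$-chain property for $m=\min\{\mu,2^\kappa\}$. The number $2^\kappa$ is best possible for every $\kappa$.
\item Let $T$ be embedded, $S$ a triangulation and $m\ge1$. A set of faces of $S$ equals $\Ac(T',\omega')$ for a model with $\sd_{\omega'}T'=S$ and $\mu(T',\omega')\le m$ if and only if it has the $m$-chain property. For $m=1$ the multiplicities of the embedded primes can moreover be any given positive integers.
\item Let $T$ be embedded and $S$ any regular subdivision. Every function from the non-maximal cones of $S$ to $\N$ gives the multiplicities of the corresponding primes in the initial ideal of some model.
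\end{enumerate}
\end{thm}

Suppose that $T$ is standard graded and that its maximal cones have dimension at least two. Then the sets in (iii) and the functions in (iv) are realized by standard graded models. Taking a single cone and $m=1$, we obtain a complete description of the sets of faces associated to monomial initial ideals of homogeneous toric ideals.

Gaps of size larger than one already occur for the rational normal quartic. For $\omega=(0,1,3,1,0)$ its initial ideal is
$$
x_2\cdot(x_0,\dots,x_4)+(x_1x_3,\ x_1^3,\ x_3^3,\ x_1^2x_4-x_0x_3^2).
$$
The associated primes are $(x_1,x_2,x_3)$ and $(x_0,\dots,x_4)$, and we have $\mu=2$ and $\kappa=1$.

The bounds in our second result depend neither on $\omega$ nor on the number of generators.

\begin{thm}\label{size}
Let $T$ be a standard graded toric complex with $s$ maximal faces, whose cones have dimension at most $d$ and whose normalized volumes are at most $V$. Put $N=(4d)^dV$. For every $\omega$ we have $P_F^N\subseteq Q_F$ for all $F\in\Ac(T,\omega)$, and the lengths of the ideals $Q_F$ add up to at most $2sV(3N)^d$. For every fixed $d\ge2$ the orders $V$ and $V^{d+1}$ are attained, with $s=1$ and by monomial initial ideals.
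\end{thm}

In particular, the largest arithmetic degree of a monomial initial ideal of a homogeneous toric ideal of dimension $d\ge 2$ and degree at most $V$ has order $V^{d+1}$.

Our arguments build on several earlier works. Bruns, Koch and R\"omer \cite{BKR} reproved the theorem on the radical and decided when the initial ideal is radical. Recent extensions in other directions are \cite{BCMS} and \cite{CCFL}. The decomposition in Theorem \ref{main}(i) rests on the standard pairs of Sturmfels, Trung and Vogel \cite{STV}. For a single pointed cone over $\mathbb C$ it is due to Altmann \cite[Section 2]{AL}, and we carry his construction over to toric complexes. The multiplicities are counted by the analogue of the overlap classes of Matusevich and Yu \cite{MY}.

For monomial initial ideals of toric ideals, part (ii) is the chain theorem of Ho\c{s}ten and Thomas \cite[Theorem 3.1]{HT1}. Altmann \cite{AL} showed that it fails for $\Ac$-graded monomial ideals which are not initial ideals. Our proof uses the group relaxations studied in \cite{HT2}. That paper also constructs initial ideals without embedded primes for $\Delta$-normal configurations, which is the starting point for part (iii). The first step towards Theorem \ref{size} is a known application of the Steinitz lemma \cite{EHK}, \cite{LPSX}. To our knowledge, part (ii) for non-monomial initial ideals, parts (iii) and (iv), and Theorem \ref{size} are new. Remark \ref{open} lists what is left undecided.

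Section \ref{pre} collects definitions and quoted results. In Section \ref{opt} we find a basis of the quotient by the initial ideal, and in Section \ref{dec} we derive the primary decomposition. The chain property is proved in Section \ref{cha} and its converse in Section \ref{rea}. Section \ref{siz} contains the proof of Theorem \ref{size}.

\section{Prerequisites}\label{pre}

For a finite set $X$ and $E\subseteq X$ we regard $\N^E$ as a subset of $\N^X$, ordered entrywise. We write $\chi_E$ for the indicator function of $E$, and we put $|u|=\sum_a u(a)$ and $\omega(u)=\sum_a u(a)\omega(a)$. The initial polynomial $\ini_\omega(f)$ is the sum of the terms of $f$ of largest weight.

A \emph{toric complex} $T$ \cite[Definition 3.1]{BR} has a finite non-empty collection $\Pi_T$ of finite sets, its \emph{faces}, which is closed under intersection. Each face $G$ comes with an injection $T_G\colon G\to\Z^{d_G}\setminus\{0\}$, and inclusions of faces come with compatible injective homomorphisms of the lattices. The faces contained in $G$ are exactly the subsets cut out by the faces of the cone spanned by $T_G(G)$. The union of the faces is $X=\Gen(T)$.

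Inside a face $G$ we identify $a$ with $T_G(a)$, and we call $T_G(u)=\sum_a u(a)a$ the \emph{sum} of $u\in\Z^G$. For $E\subseteq G$ the symbols $\cone(E)$, $M_E$, $\Z E$ and $\R E$ denote the cone, monoid, group and vector space generated by $E$. We write $T(G)$ for the toric complex formed by $G$ and its faces.

We call $T$ \emph{embedded} if its faces are subsets of one lattice in $\Q^d$ and their cones form a fan. We call it \emph{standard graded} if the last coordinate, the \emph{degree}, is preserved by the lattice maps and equals $1$ on all generators. The ideal $I_T\subseteq K[X]$ is generated by the monomials whose support lies in no face, and by the binomials $x^u-x^v$ with $u,v\in\N^G$ and $T_G(u)=T_G(v)$ for some face $G$.

A subset $F$ of a face $G$ is a face of $S=\sd_\omega T$ if there is a linear form $\alpha$ on $\R G$ with
\begin{equation}\label{form}
\alpha(a)=\omega(a)\text{ for }a\in F,\qquad \alpha(a)<\omega(a)\text{ for }a\in G\setminus F .
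\end{equation}
This does not depend on $G$: one can restrict $\alpha$, or extend it and subtract a large multiple of a supporting form. If $\Pi_S\ne\emptyset$, then $S$ is a toric complex \cite[Proposition 5.6]{BR}. It is a \emph{regular subdivision} if its cones cover those of $T$, and a \emph{triangulation} if in addition its faces are linearly independent sets.

The polyhedron of linear forms on $\R G$ that are at most $\omega$ on $G$ contains no line, so each of its non-empty faces has a vertex. This gives:
\begin{itemize}
\item[$(*)$] Every face $F\subseteq G$ of $S$ lies in a face $H\subseteq G$ of $S$ with $\R H=\R G$. If $G$ is maximal in $T$, then $H$ is maximal in $S$.
\end{itemize}
For the second statement, note that $G$ is then the only face of $T$ containing $H$, and that a form on $\R G$ is determined by its values on $H$.

We quote three theorems.

\emph{Doignon's theorem} \cite{DO}. If finitely many convex subsets of $\R^k$ have no common point in $\Z^k$, then some $2^k$ or fewer of them have no common point in $\Z^k$.

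\emph{The Steinitz lemma} \cite{GS}. Finitely many vectors of norm at most $1$ and sum zero in a normed space of dimension $k$ can be ordered so that all partial sums have norm at most $k$.

\emph{Normality of dilates} \cite[Theorem 1.3.3]{BGT}. If $P$ is a lattice polytope and $r>\dim P$ is an integer, then every lattice point of $jrP$ is a sum of $j$ lattice points of $rP$, for all $j\ge1$.

\section{Optimal vectors}\label{opt}

In this section and the next, $K$ is any non-zero commutative ring. We fix $T$ and $\omega$, and we put $S=\sd_\omega T$ and $R=K[X]/\ini_\omega(I_T)$.

\begin{defn}
A vector $u\in\N^X$ is \emph{admissible} if its support lies in a face of $T$. We write $u\sim v$ if $u,v\in\N^G$ and $T_G(u)=T_G(v)$ for some face $G$. An admissible vector $u$ is \emph{optimal} if $\omega(u)\le\omega(v)$ for all $v\sim u$. A set of vectors is optimal if all its elements are.
\end{defn}

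If a sum of elements of a cone lies in a face of that cone, then so do the summands. Hence, if $u\sim v$, the faces of $T$ containing $\supp(u)$ are those containing $\supp(v)$. It follows that $\sim$ is an equivalence relation on the admissible vectors. It also follows that for $u\sim v$ and $w\in\N^X$, either $u+w\sim v+w$ or neither vector is admissible. Thus $I_T$ is spanned over $K$ by the non-admissible monomials and the binomials $x^u-x^v$ with $u\sim v$.

We shall use two further consequences without comment. A vector below an optimal vector is optimal. If $u\sim v$ are both optimal, then $u+w$ is optimal if and only if $v+w$ is.

\begin{lem}\label{basis}
The ideal $\ini_\omega(I_T)$ is spanned over $K$ by the monomials $x^u$ with $u$ not optimal and the binomials $x^u-x^v$ with $u\sim v$ both optimal.
\end{lem}

\begin{proof}
These elements are initial polynomials of elements of $I_T$. Conversely, let $f\in I_T$ and let $x^u$ occur in $\ini_\omega(f)$ with $u$ optimal. Every $x^v$ with $v\sim u$ that occurs in $f$ has weight $\omega(u)$, so $v$ is optimal and $x^v$ occurs in $\ini_\omega(f)$. The coefficients of these monomials add up to zero. Hence $\ini_\omega(f)$ lies in the stated span. Finally, the initial polynomials span $\ini_\omega(I_T)$ over $K$, because $x^w\ini_\omega(f)=\ini_\omega(x^wf)$.
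\end{proof}

So $R$ has a $K$-basis indexed by the equivalence classes of optimal vectors. These are the classes used to define $\mu$ and $\kappa$. Multiplication by a monomial sends each basis element to a basis element or to zero, and it is injective on those not sent to zero.

\begin{lem}\label{faces}
\begin{enumerate}
\item Let $F\in\Pi_S$. Then $\N^F$ is optimal, and every optimal vector equivalent to an element of $\N^F$ lies in $\N^F$.
\item If $F$ is the smallest face of $S$ containing a set $E$, then $n\chi_E\sim\chi_F+w$ for some $n\ge1$ and $w\in\N^F$.
\item If $u+\N^E$ is optimal, then $E$ lies in a face $F$ of $S$ such that $u+\N^F$ is optimal.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Take $G$ and $\alpha$ as in \eqref{form}. For $v\sim w\in\N^F$ we have $\omega(v)\ge\alpha(T_G(v))=\omega(w)$, with equality exactly if $v\in\N^F$.

(ii): The sum of the elements of $E$ lies in the relative interior of $\cone(F)$. It is therefore a combination of all elements of $F$ with positive rational coefficients.

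(iii): The set $\N^E$ is optimal, so $E$ lies in a face $G$ of $T$. Suppose that no linear form is at most $\omega$ on $G$ and equal to $\omega$ on $E$. By Farkas' lemma there is $z\in\R^G$, non-negative outside $E$, with $T_G(z)=0$ and $\omega(z)<0$. The first two conditions define a rational cone, so we may take $z$ integral. For large $n$ the vector $n\chi_E+z$ then shows that $n\chi_E$ is not optimal, a contradiction.

Thus $E$ lies in a face of $S$. Let $F$ be the smallest one. By (i) and (ii), the vectors $u+j(\chi_F+w)$ are optimal for all $j\in\N$, and so $u+\N^F$ is optimal.
\end{proof}

\section{The primary decomposition of an initial ideal}\label{dec}

In this section we prove Theorem \ref{main}(i), following the construction of Altmann \cite{AL}.

\begin{defn}
For an optimal vector $u$ let
$$\Sigma(u)=\{F\in\Pi_S\colon u+\N^F\text{ is optimal}\}.$$
For $F\in\Pi_S$ let $W_F$ be the set of optimal $u$ such that $F$ is maximal in $\Sigma(u)$. The face $F$ is \emph{associated} if $W_F\neq\emptyset$, and $\Ac(T,\omega)$ is the set of associated faces. For such a face we put
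$$
D_F=\{v\in\N^X\colon v\le u\text{ for some }u\in W_F\},\qquad
Q_F=\ini_\omega(I_T)+(x^v\colon v\notin D_F).
$$
Two vectors $u,v\in D_F$ are in the same \emph{$F$-class} if $u+w\sim v+w'$ for some $w,w'\in\N^F$.
\end{defn}

Equivalent optimal vectors have the same set $\Sigma(u)$, and this set is non-empty by Lemma \ref{faces}(iii). The vector $u=0$ shows that the maximal faces of $S$ are associated.

Recall that $P_F$ is the kernel of the map $K[X]\to K[M_F]$ which sends the variables outside $F$ to zero. If $K$ is a field, the \emph{multiplicity} $\mult(F)$ is the length of $H^0_{P_F}(R_{P_F})$, and the \emph{length} of $Q_F$ is the length of $(K[X]/Q_F)_{P_F}$.

\begin{thm}\label{decomp}
\begin{enumerate}
\item We have $\ini_\omega(I_T)=\bigcap_{F\in\Ac(T,\omega)}Q_F$, and $P_F^n\subseteq Q_F\subseteq P_F$ for large $n$.
\item If $K$ is a domain, this is a minimal primary decomposition.
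\item If $K$ is a field, the length of $Q_F$ is the number of $F$-classes in $D_F$, and $\mult(F)$ is the number of $F$-classes in $W_F$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): The sets $W_F$ and $D_F$ are unions of classes of optimal vectors, and they are stable under addition of $\N^F$. So the image of $Q_F$ in $R$ is spanned by the basis elements outside $D_F$. Every optimal vector lies in some $W_F$, and therefore these images have intersection zero.

By Lemmas \ref{basis} and \ref{faces}(i), the initial ideal lies in $P_F$ and contains the kernel of $K[F]\to K[M_F]$. As $\N^F\subseteq D_F$, we get $Q_F\subseteq P_F$. By Dickson's lemma there is a bound $\gamma$ for the entries of the minimal non-optimal vectors. We claim that
\begin{equation}\label{gamma}
u(a)<\gamma\qquad\text{for }u\in W_F,\ a\notin F .
\end{equation}
Suppose that $u(a)\ge\gamma$. A minimal non-optimal vector below an element of $u+\N^{F\cup\{a\}}$ would then lie below an element of $u+\N^F$, which is impossible. So $u+\N^{F\cup\{a\}}$ is optimal, and by Lemma \ref{faces}(iii) the face $F$ is not maximal in $\Sigma(u)$. This proves \eqref{gamma}. Hence $x_a^\gamma\in Q_F$ for $a\notin F$, and $Q_F$ contains a power of $P_F$.

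(ii): Multiplication by $x_F=\prod_{a\in F}x_a$ is injective on the basis of $K[X]/Q_F$. After inverting $x_F$ we obtain a basis on which the group $\Z F$ acts freely, and whose orbits are the $F$-classes in $D_F$. So $K[X]/Q_F$ embeds in a free $K[\Z F]$-module.

Write $f\notin P_F$ as $f_0+f_1$ with $f_0\in K[F]$ and $f_1\in(x_a\colon a\notin F)$. On $K[X]/Q_F$ the element $f_0$ acts injectively and $f_1$ acts nilpotently. Hence $f$ acts injectively, and $Q_F$ is $P_F$-primary.

The primes $P_F$ are distinct. Let $u\in W_F$ and $v=u+\gamma\chi_F\in W_F$. If $v\in D_H$, then $H\in\Sigma(v)$, and $F\subseteq H$ by \eqref{gamma}, so $H=F$. Thus $x^v$ lies in every component except $Q_F$.

(iii): A module killed by a power of $P_F$ has length at $P_F$ equal to its rank over $K[M_F]$, provided that the kernel of $K[F]\to K[M_F]$ acts trivially. This gives the first statement.

The $P_F$-torsion submodule of $R[x_F^{-1}]$ is spanned by monomials. The monomial $x^u$ is non-zero in $R[x_F^{-1}]$ exactly if $u+\N^F$ is optimal. In that case it is killed by a power of $x_a$ exactly if $u+\N^{F\cup\{a\}}$ is not optimal. By Lemma \ref{faces}(iii), the torsion submodule is therefore free over $K[\Z F]$ on the $F$-classes in $W_F$.
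\end{proof}

We recover \cite[Theorem 5.11]{BR}, without a hypothesis on $\omega$.

\begin{cor}
Let $J$ be the kernel of the projection $K[X]\to K[S]$, where $K[S]=0$ if $\Pi_S=\emptyset$. Then $J^n\subseteq\ini_\omega(I_T)\subseteq J$ for large $n$. If $K$ is reduced, then $J=\rad(\ini_\omega(I_T))$.
\end{cor}

\begin{proof}
The description of $I_T$ in Section \ref{opt}, applied to $S$, gives $J=\bigcap_{F\in\Pi_S}P_F$. We saw that each $P_F$ contains the initial ideal. Now use Theorem \ref{decomp}(i).
\end{proof}

From here on $K$ is a field.

\section{Chains of associated faces}\label{cha}

We now prove Theorem \ref{main}(ii).

\begin{thm}\label{chain}
Let $F$ be an associated face which is not maximal in $S$. Then there is an associated face $H\supsetneq F$ with $|H\setminus F|\le\min\{\mu,2^\kappa\}$.
\end{thm}

\begin{proof}
Fix $u\in W_F$. Let $\Lc$ be the set of faces $E\supseteq F$ of $S$ such that $E\cup\supp(u)$ lies in a face $G$ of $T$. By $(*)$ it has a member other than $F$. For $E\in\Lc$ put
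$$
Z(E)=\{z\in\Z^G\colon T_G(z)=T_G(u),\ z(a)\ge0\text{ for }a\notin E\}.
$$
This is the set of $z$ with $z+w\sim u+w$ for some $w\in\N^E$, so it does not depend on $G$. If $\alpha$ defines $E$ as in \eqref{form}, then
$$
\omega(z)=\alpha(T_G(u))+\sum_{a\in G\setminus E}z(a)\bigl(\omega(a)-\alpha(a)\bigr)
$$
for $z\in Z(E)$. Hence $\omega$ attains a minimum $f(E)$ on $Z(E)$.

The function $f$ is order reversing, and $E\in\Sigma(u)$ if and only if $f(E)=\omega(u)$. So the largest value $\lambda$ of $f$ on $\Lc\setminus\{F\}$ is smaller than $f(F)$. Let $H$ be maximal among the members of $\Lc$ with $f(H)=\lambda$.

Choose $z\in Z(H)$ of weight $\lambda$, and $w\in\N^H$ with $v=z+w\sim u+w$. Then $v$ is optimal, and a face $E\supseteq H$ belongs to $\Sigma(v)$ if and only if $E\in\Lc$ and $f(E)=\lambda$. Thus $v\in W_H$, and $H$ is associated.

Let $a\in H\setminus F$, and let $E$ be the smallest face of $S$ containing $F\cup\{a\}$. As $F\subsetneq E\subseteq H$, we have $f(E)=\lambda$. Lemma \ref{faces} provides a vector $\chi_E+w'-n\chi_{F\cup\{a\}}$ of sum zero and weight zero, with $w'\in\N^E$. Add a large multiple of it to an element of $Z(E)$ of weight $\lambda$. The result is a vector $z_a\in Z(H)$ of weight $\lambda$ which is non-negative outside $F\cup\{a\}$. Since $f(F)>\lambda$, we have $z_a(a)<0$.

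In particular the $z_a$ are distinct. After adding a common element of $\N^H$ they become equivalent optimal vectors. Hence $|H\setminus F|\le\mu$, and the convex hull $B$ of the $z_a$ has dimension at most $\kappa$.

Consider the convex sets $B_a=\{y\in B\colon y(a)\ge0\}$ for $a\in H\setminus F$. An integral point in all of them would be an element of $Z(F)$ of weight $\lambda$, and there is none. On the other hand, $z_a$ lies in all of them except $B_a$. Doignon's theorem, applied in the affine hull of $B$, gives $|H\setminus F|\le2^\kappa$.
\end{proof}

For $\kappa=0$ the bound is sharp because embedded primes occur. The following example treats the other values.

\begin{ex}\label{cube}
Let $k\ge1$ and $d=2^k$. Index the standard basis $\sigma$ of $\Q^d$ as $p_\varepsilon$ with $\varepsilon\in\{0,1\}^k$, and put $e=\sum_\varepsilon p_\varepsilon$. Choose distinct primes $q_1,\dots,q_k$ and put $\theta=\sum_i1/q_i$. Let $G$ consist of $\sigma$ and the vectors
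$$
a_i^j=\frac{e}{q_i}+\sum_{\varepsilon_i=j}p_\varepsilon\quad(1\le i\le k,\ j=0,1),\qquad c=(\theta+k-1)e .
$$
Let $\omega$ be $0$ on $\sigma$, $1$ on each $a_i^j$, and an irrational number larger than $k$ on $c$. The faces of $\sd_\omega T(G)$ are the subsets of $\sigma$. We claim that only $\sigma$ and $\emptyset$ are associated, and that $\kappa=k$.

Put $n_i(u)=u(a_i^0)+u(a_i^1)$. An optimal vector has $n_i(u)<q_i$ and $u(c)<q_1\cdots q_k$, since otherwise a part of it of positive weight has its sum in $M_\sigma$. The sum of $u$ and the entry $u(c)$ determine $n_i(u)$ modulo $q_i$.

For $\eta\in\{0,1\}^k$, the vector $s_\eta=\sum_ia_i^{\eta_i}$ has coordinate $\theta+k$ at $p_\eta$, and its other coordinates are at most $\theta+k-1$. Hence $c+p_\eta\in s_\eta+M_\sigma$. So an optimal vector involving $c$ involves no element of $\sigma$. There are finitely many such vectors, and they have $\Sigma(u)=\{\emptyset\}$. The vector $\chi_{\{c\}}$ is one of them. Indeed, an equivalent vector not involving $c$ would have all $n_i\ge1$, which would force $c\ge s_\eta$ for some $\eta$.

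Let $u$ be optimal with $u(c)=0$. For large $j$, an optimal vector equivalent to $u+j\chi_\sigma$ does not involve $c$. It therefore has the same numbers $n_i$ as $u$, and the same weight. Hence $\sigma\in\Sigma(u)$, which proves the first claim.

Equivalent optimal vectors have the same entry at $c$, because $\omega(c)$ is irrational. They then have the same $n_i$, and so they depend affinely on their $k$ entries at $a_1^1,\dots,a_k^1$. Thus $\kappa\le k$, and Theorem \ref{chain} gives equality.
\end{ex}

\section{Initial ideals with prescribed associated faces}\label{rea}

In this section we prove parts (iii) and (iv) of Theorem \ref{main}. The complex $T$ is embedded in $\Z^d$, and $S=\sd_\omega T$ is a regular subdivision. We call the cones of $S$ \emph{cells}, and interiors and boundaries are relative ones.

Let $h$ be the function on the union of the cells which is linear on each cell and agrees with $\omega$ on $\Gen(S)$. If $F$, $G$ and $\alpha$ are as in \eqref{form}, then $h\ge\alpha$ on $\cone(G)$, with equality exactly on $\cone(F)$. To see this, write a point as a positive combination of the elements of a face of $S$.

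All our models come from small perturbations of $h$.

\begin{lem}\label{perturb}
Let $\Lambda\subset\Q^d$ be a lattice and let $X'\subset\Lambda\setminus\{0\}$ be a finite subset of the union of the cells. Let $g\colon X'\to\R$ be non-negative. Suppose that for every cell $C$ the set $X'\cap C$ generates the monoid $\Lambda\cap C$, and that $F_C=\{a\in X'\cap C\colon g(a)=0\}$ generates the cone $C$. Let $T'$ have the faces $X'\cap\cone(G)$ for $G\in\Pi_T$, and put $\omega'=h+\epsilon g$. For small $\epsilon>0$ we have:
\begin{enumerate}
\item A vector $u$ is optimal if and only if it is supported in a cell $C$ and $g(u)$ is minimal among the vectors supported in $C$ with the same sum.
\item The faces of $\sd_{\omega'}T'$ are the sets $F_C$. In particular $(T',\omega')$ is a model.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C=\cone(F)$, and fix $G$ and $\alpha$ as in \eqref{form}. An admissible vector $u$ with sum $b\in C$ is supported in $\cone(G)$, and
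$$
\omega'(u)=\alpha(b)+\sum_au(a)\bigl(h(a)-\alpha(a)\bigr)+\epsilon g(u).
$$
The middle term vanishes if $u$ is supported in $C$. Otherwise it is at least some $\delta>0$ independent of $u$. The monoid $\Lambda\cap C$ is a finitely generated module over $M_{F_C}$. So every $b\in\Lambda\cap C$ is the sum of a vector $u$ supported in $C$ with $g(u)$ below a fixed bound. This proves (i) for small $\epsilon$.

The form $\alpha$ shows that $F_C$ is a face. If $E$ is any face, then all multiples of $\chi_E$ are optimal. Since $g$ is bounded on optimal vectors, $E$ lies in some $F_C$. Then $E=F_{C'}$ for a face $C'$ of $C$.
\end{proof}

We call $g(u)$ the \emph{cost} of $u$.

\begin{thm}\label{any}
Let $\nu$ be a function from the non-maximal cells to $\N$. There is a model in which the face belonging to each non-maximal cell $\tau$ has multiplicity $\nu(\tau)$. If $T$ is standard graded and its maximal cones have dimension at least two, then the model can be chosen standard graded.
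\end{thm}

\begin{proof}
Let $L=d^{-1}\Z^{d-1}\times\Z$. Form a list $\tau_1,\dots,\tau_s$ in which each $\tau$ appears $\nu(\tau)$ times, and choose maximal cells $\sigma_i\supset\tau_i$. The translates of the spans of the facets of $\sigma_i$ by $L\cap\R\sigma_i$ form a locally finite family of hyperplanes in $\R\sigma_i$. So there are rational points $y_i\in\sigma_i$, distinct modulo $L$, such that $y_i+L$ misses the boundary of $\sigma_i$. In particular $y_i\notin L$.

Choose a rational linear form which is non-negative on $\sigma_i$ and vanishes there exactly on $\tau_i$. Replace $y_i$ by a point of $(y_i+L)\cap\sigma_i$ at which this form is smallest, and put
$$Y_i=\bigl(y_i+(L\cap\R\tau_i)\bigr)\cap\sigma_i .$$
For $b\in\sigma_i$ and $z\in L\cap\sigma_i$, the choice of $y_i$ gives
\begin{equation}\label{Y}
b+z\in Y_i\iff b\in Y_i\text{ and }z\in\tau_i .
\end{equation}

Let $\Lambda=L+\sum_i\Z y_i$. Define $g$ on $\Lambda$ to be $0$ on $L$, $3$ on the sets $Y_i$, and $2$ elsewhere. If $b,b'\in\Lambda$ lie in a common cell, then $g(b+b')\le g(b)+g(b')$. This is clear if neither lies in $L$. Otherwise it follows from \eqref{Y}, since $\sigma_i$ is the only cell meeting $Y_i$.

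For each cell $C$ and $j=2,3$, the set $\{b\in\Lambda\cap C\colon g(b)\le j\}$ is thus a finitely generated module over $L\cap C$. Let $X'$ consist of the non-zero members of finite generating sets of these modules and of the monoids $L\cap C$. The least cost of a vector supported in $C$ with sum $b$ is then $g(b)$.

Apply Lemma \ref{perturb}, and let $u$ be optimal with sum $b$. A cell $C$ belongs to $\Sigma(u)$ exactly if it lies in a common cell with $b$ and $g$ is constant on $b+(L\cap C)$. If $b\in Y_i$, these cells are the faces of $\tau_i$. If $b$ lies in no $Y_i$, the second condition follows from the first, and the maximal members of $\Sigma(u)$ are maximal cells. Each $Y_i$ contributes one class in the sense of Theorem \ref{decomp}(iii), and these classes are distinct. So the multiplicities are given by $\nu$.

Now let $T$ be standard graded. By normality of dilates, each $L\cap C$ is generated in degree one. Since $\dim\sigma_i\ge2$, the first choice of the $y_i$ can be made in degree one, and then all degrees in $\Lambda$ are integers. Define $g$ and $X'$ as above, but with $Y_i=\emptyset$ whenever $\tau_i=\{0\}$.

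Take a large integer $n$. Replace $\Lambda$ and $L$ by their sublattices of points of degree divisible by $n$, and replace $X'$ by all points of $\Lambda$ of degree $n$ in the cells. By grouping summands of degree one we see that the least cost of $b$ is still $g(b)$. For $\tau_i\ne\{0\}$ the remaining part of $Y_i$ is non-empty and is still a single class.

If $\tau_i=\{0\}$, form a point $y_i'$ of degree $n$ by adding to $y_i$ points of degree one of the original monoid $L\cap\sigma_i$, each of them at least once. Raise $g(y_i')$ to $3$. The least cost of $y_i'+z$ remains $2$ for $0\ne z\in L\cap\sigma_i$, because a summand of degree one of $z$ can be exchanged with a different summand of $y_i'$. The preceding argument now applies with $Y_i=\{y_i'\}$. Dividing all generators by $n$ gives a standard graded model.
\end{proof}

For triangulations we can also control $\mu$. Together with Theorem \ref{chain}, the next result proves Theorem \ref{main}(iii).

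\begin{thm}\label{converse}
Let $S$ be a triangulation and let $\Ac\subseteq\Pi_S$ have the $m$-chain property.
\begin{enumerate}
\item There is a model with $\sd_{\omega'}T'=S$, $\mu(T',\omega')\le m$ and $\Ac(T',\omega')=\Ac$.
\item If $m=1$, there is such a model in which the non-maximal faces in $\Ac$ have any given positive multiplicities.
\item If $T$ is standard graded and its maximal cones have dimension at least two, there is a standard graded model as in {\rm(i)}.
\end{enumerate}
\end{thm}

\begin{proof}
We call the elements of $\Gen(S)$ vertices, and we identify $\N^\sigma$ with $M_\sigma$ for $\sigma\in\Pi_S$. We may assume that there is at least one vertex.

\emph{Step 1: Box points.} Let $r>d$ be large. Put $\Lambda=r^{-1}\Z^d$ for (i) and (ii), and $\Lambda=r^{-1}\Z^{d-1}\times\Z$ for (iii). A \emph{box point} of $\sigma$ is a point of $\Lambda$ which is a combination of $\sigma$ with coefficients in $[0,1)$. Each $b\in\Lambda\cap\cone(\sigma)$ is uniquely of the form $\beta+w$ with $\beta$ a box point of $\sigma$ and $w\in\N^\sigma$. The \emph{box part} $\beta$ does not depend on $\sigma$.

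For (i) and (ii), let $B$ be the set of all non-zero box points, and put $\ell(\beta)=1$ on $B$ and $\ell(0)=0$. For (iii), let $B$ be the set of box points of degree one, and let $\ell(\beta)$ be the degree of $\beta$. In both settings we have:
\begin{itemize}
\item[(a)] Each box point $\beta$ of $\sigma$ is a sum of $\ell(\beta)$ elements of $B\cap\cone(\sigma)$. If a sum of $j$ such elements has box part $\beta$, then $j\ge\ell(\beta)$, with equality only if the sum is $\beta$.
\item[(b)] Let $\sigma$ be maximal and let $\ell_\sigma$ be the largest value of $\ell$ on its box points. Then $1\le\ell_\sigma\le d$. The number of box points in the interior of $\cone(\sigma)$ with $\ell(\beta)=\ell_\sigma$ tends to infinity with $r$.
\end{itemize}
In the first setting this is clear. In the second, (a) follows from normality of dilates and comparison of degrees. For (b) use the points $\sum_{p\in\sigma}p-a$ with $a\in B$ in the interior of $\cone(\sigma)$. They have the largest possible degree $|\sigma|-1\ge1$.

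Let $g$ be zero on the vertices. On $B$ let it take values in $(1,1+\frac1{2d})$ which are linearly independent over $\Q$. Among the expressions of a box point $\beta$ of $\sigma$ as a sum of $\ell(\beta)$ elements of $B\cap\cone(\sigma)$ there is then a unique cheapest one, $u_\beta$. It satisfies
$$\ell(\beta)\le g(u_\beta)<\ell(\beta)+\tfrac12 .$$

\emph{Step 2: Layers.} Suppose that some of the box points in (b) have been declared \emph{special}. Suppose also that each special point $\beta$ of $\sigma$ carries an order preserving function $\lambda\colon\N^\sigma\to\{0,\dots,s\}$ with $\lambda(0)=0$. We call its fibers \emph{layers}. For $i\ge1$ and each minimal element $w$ of the $i$-th layer, we introduce the \emph{special generator} $\beta+w$ with
$$g(\beta+w)=\ell_\sigma-\frac{i}{4s}.$$
Let $X'$ consist of the vertices, the set $B$ and the special generators. Lemma \ref{perturb} gives a model with $\sd_{\omega'}T'=S$.

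We determine the optimal vectors with sum $b=\beta+w\in\cone(\sigma)$, where $\sigma$ is maximal. By (a), the unique cheapest vector supported in $\cone(\sigma)$ without special generators is $u_\beta+w$. A vector containing a special generator and a further summand which is not a vertex costs at least $(\ell_\sigma-\frac14)+\frac34$, so it is not optimal. The remaining vectors consist of vertices and one special generator $\beta+w'$ with $w'\le w$. They cost less than $u_\beta$, and they satisfy $\lambda(w')\le\lambda(w)$. We conclude:
\begin{itemize}
\item[(c)] If $\beta$ is not special, then $u=u_\beta+w$ is the only optimal vector with sum $b$. The set $\Sigma(u)$ consists of all faces lying in a common cell with $b$, so its maximal members are maximal in $S$.
\item[(d)] Let $\beta$ be special. If $\lambda(w)=0$, there is one optimal vector with sum $b$. Otherwise there is one for each minimal element $w'\le w$ of the layer of $w$. In both cases $\Sigma(u)$ consists of the sets $E\subseteq\sigma$ such that $\lambda$ is constant on $w+\N^E$.
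\end{itemize}

\emph{Step 3: Proof of} (i). For each non-maximal $F\in\Ac$ choose a chain
$$F=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=\sigma$$
in $\Ac$, with $\sigma$ maximal in $S$ and $|F_i\setminus F_{i-1}|\le m$. By (b) we can give each chain its own special point $\beta$ of $\sigma$. Choose positive integers $n_p$ for $p\in\sigma\setminus F$. Let $\lambda(w)$ be the largest $i$ such that $w(p)\ge n_p$ for some $p\in F_i\setminus F_{i-1}$, and let $\lambda(w)=0$ if there is no such $i$.

For $i\ge1$ the minimal elements of the $i$-th layer are the points $n_pp$ with $p\in F_i\setminus F_{i-1}$. Hence $\mu\le m$. If $\lambda(w)=i$, then $\lambda$ is constant on $w+\N^E$ exactly when $E\subseteq F_i$. By (c) and (d), the associated faces are the maximal faces and the members of the chosen chains. These make up $\Ac$.

\emph{Step 4: Proof of} (ii). Take one special point for each maximal face $\sigma$, and start with the single layer $\N^\sigma$. Say that a layer of the form $w+\N^H$ has \emph{type} $H$. For $p\in H$, such a layer can be replaced by the two consecutive layers
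$$w+\N^{H\setminus\{p\}}\quad\text{and}\quad w+p+\N^H,$$
in this order. After renumbering, $\lambda$ is still order preserving. The operation adds one layer of type $H\setminus\{p\}$ and does not change the number of layers of any other type.

Run through the non-maximal faces in $\Ac$ by decreasing size. By the $1$-chain property we can produce exactly the required number of layers of each such type. Every layer has one minimal element, so $\mu=1$. By (d), a layer of type $H$ gives a single $H$-class in $W_H$. Distinct layers of type $H$ give distinct classes, because their sets of sums are disjoint and stable under $\N^H$. Theorem \ref{decomp}(iii) completes the proof of (ii).

\emph{Step 5: Proof of} (iii). Carry out Step 3 in the second setting of Step 1. Only the special generators fail to have degree one. Choose the $n_p$, separately for each chain, so that the degrees $q_a$ of the special generators $a=\beta+n_pp$ are distinct large primes. Replace each such $a$ by $a/q_a$, with weight $\omega'(a)/q_a$. The result is standard graded. Its subdivision is still $S$, because the conditions \eqref{form} are unchanged.

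The coefficient of $a/q_a$ at a vertex of $\sigma$ other than $p$ lies in $(0,1/q_a)$. For large $q_a$ this shows that $a/q_a\notin\Lambda$, so $a/q_a$ has order $q_a$ modulo $\Lambda$. These orders are distinct primes. Hence the coefficient of $a/q_a$ in any integral linear relation among the new generators is divisible by $q_a$.

Given an admissible vector $u$ for the new complex, let $u^\flat$ be the vector for the old one obtained by dividing the entry at each $a/q_a$ by $q_a$ and rounding down. Then $v\mapsto v^\flat$ is a bijection from the equivalence class of $u$ to that of $u^\flat$, and it changes weights by a constant. So $\mu$ is unchanged, and $u$ is optimal if and only if $u^\flat$ is. For optimal $u$, the set $\Sigma(u)$ consists of those members of $\Sigma(u^\flat)$ that lie in a cone of $T$ together with $\supp(u)$.

If no rounding takes place, then $\Sigma(u)=\Sigma(u^\flat)$. So every member of $\Ac$ is still associated. Otherwise $\supp(u)$ meets the interior of a maximal cone $C$ of $T$, and $\Sigma(u)$ consists of the members of $\Sigma(u^\flat)$ contained in $C$. In case (d) these are all its members. In case (c) the maximal ones among them are maximal in $S$, by $(*)$. Hence no further face is associated.
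\end{proof}

\section{The size of the primary components}\label{siz}

In this section $T$ is standard graded and we prove Theorem \ref{size}. Let $G$ be a non-empty face of $T$ whose cone has dimension $d$. The \emph{normalized volume} $V$ of $G$ is the volume of $\conv(G)$, scaled so that a basis $\sigma\subseteq G$ of $\R G$ spans a simplex of volume $[\Z G:\Z\sigma]$.

Fix such a basis of largest index, and give $\R G$ the maximum norm with respect to it. By Cramer's rule the elements of $G$ have norm at most $1$. The index is at most $V$. Counting in each coset, we find for $\rho\in\N$:
\begin{itemize}
\item[$(**)$] The group $\Z G$ has at most $V(2\rho+1)^d$ points of norm at most $\rho$. At most $V(2\rho+1)^{d-1}$ of them have any given degree.
\end{itemize}
The argument for the first lemma is the one used in \cite{EHK} and \cite{LPSX}.

\begin{lem}\label{graver}
A minimal non-optimal vector $v\in\N^G$ satisfies $|v|\le(4d)^{d-1}V$.
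\end{lem}

\begin{proof}
Choose $v'\sim v$ of smaller weight. List the summands of $v$ as $a_1,\dots,a_n$ and those of $v'$ as $b_1,\dots,b_n$. The differences $a_i-b_i$ have degree zero, norm at most $2$ and sum zero. Order them by the Steinitz lemma. Their partial sums $s_0,\dots,s_{n-1}$ then have norm at most $2(d-1)$.

If $n>(4d)^{d-1}V$, two partial sums coincide by $(**)$. This gives decompositions $v=v_1+v_2$ and $v'=v_1'+v_2'$ with $0\ne v_i\sim v_i'$. One of $v_1$ and $v_2$ is not optimal, contrary to the minimality of $v$.
\end{proof}

This bounds single entries. The next lemma bounds their sum independently of the number of generators.

\begin{lem}\label{outside}
If $u\in W_F$ and $F\cup\supp(u)\subseteq G$, then $\sum_{a\notin F}u(a)<(4d)^dV$.
\end{lem}

\begin{proof}
The optimal vectors equivalent to $u$ lie in $W_F$, and they span a face of the polytope $\conv\{v\colon v\sim u\}$. We may replace $u$ by a vertex of this face at which the sum in question is largest. Then $u$ is optimal for an open set of weights on $G$. Choose such a weight $\omega'$ whose values are linearly independent over $\Q$. By \eqref{form} the faces of $S'=\sd_{\omega'}T(G)$ are linearly independent, so $S'$ is a triangulation \cite[Proposition 5.9]{BR}.

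By successively removing minimal non-faces we write
$$u=\chi_{E_1}+\dots+\chi_{E_j}+w,$$
where the $E_i$ are minimal non-faces of $S'$ and $\supp(w)$ is a face of $S'$. Thus $|E_i|\le d+1$ and $|\supp(w)|\le d$.

We claim that $j<V$. Assign to each $i$ a maximal face $\sigma$ of $S'$ whose cone contains $T_G(\chi_{E_i})$. The indices $[\Z G:\Z\sigma]$ add up to $V$. So if $j\ge V$, some $\sigma$ is assigned at least $[\Z G:\Z\sigma]$ times. Any $n$ elements of an abelian group of order $n$ have a non-empty subsequence with sum zero. Hence a non-empty sum $v$ of vectors $\chi_{E_i}$ satisfies
$$T_G(v)\in\Z\sigma\cap\cone(\sigma)=M_\sigma .$$
As $v\le u$, it is optimal for $\omega'$. Lemma \ref{faces}(i) gives $\supp(v)\subseteq\sigma$, although $\supp(v)$ contains a non-face. This proves the claim.

Lemma \ref{graver} and the proof of \eqref{gamma} give $u(a)<(4d)^{d-1}V$ for $a\notin F$. Therefore
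$$\sum_{a\notin F}u(a)<(d+1)V+d(4d)^{d-1}V\le(4d)^dV. \qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{size}]
By Lemma \ref{outside}, the ideal $Q_F$ contains every monomial of degree $N$ in the variables outside $F$. It also contains the kernel of $K[F]\to K[M_F]$. Hence $P_F^N\subseteq Q_F$.

For the lengths we use Theorem \ref{decomp}(iii). Fix a maximal face $G$ of $T$, and count the $F$-classes of vectors $v\in D_F$ with $F\cup\supp(v)\subseteq G$. The class of $v$ is determined by $T_G(v)$.

If $F=\emptyset$, then $|v|<N$, and $(**)$ allows at most $V(2N+1)^d$ classes. If $F\ne\emptyset$, we can change the entries in $F$ so that $|v|=N$, and there are at most $V(2N+1)^{d-1}$ classes. A triangulation of $G$ refining $S$ has at most $V$ maximal faces, so $S$ has at most $2^dV\le N$ faces in $G$. The total for $G$ is thus at most $2V(2N+1)^d\le2V(3N)^d$.
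\end{proof}

The following example completes the proof of Theorem \ref{size}. It combines a classical monomial curve with a simplex, in the spirit of the segmental fibrations of \cite{BDGM}.

\begin{ex}
Let $d\ge2$ and $n\ge4$, and let
$$G=\{(i,e_j)\colon 0\le i\le n,\ 1\le j\le d-1\}\subset\Z\times\Z^{d-1}.$$
After a change of coordinates $T(G)$ is standard graded, and $V=(d-1)n$. Let $\omega(i,e_j)$ be $0$ for $i\in\{0,1,n-1,n\}$ and $1$ otherwise.

The elements of $M_G$ of degree $t$ are the pairs $(i,c)$ with $c\in\N^{d-1}$, $|c|=t$ and $0\le i\le tn$. Such a pair is the sum of a vector of weight zero exactly if $j(n-1)\le i\le j(n-1)+t$ for some $0\le j\le t$. For $t\le n-2$ this excludes $t(n-2-t)$ values of $i$, and for larger $t$ it excludes none. So the optimal vectors of positive weight have bounded degree and lie in $W_\emptyset$. We obtain
$$
\mult(\emptyset)\ge\sum_{t=1}^{n-3}\binom{t+d-2}{d-2}\,t\,(n-2-t),
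$$
which has order $n^{d+1}$.

Moreover, $H^0_{P_\emptyset}(R)$ has a non-zero element of degree $n-3$. In any minimal primary decomposition this element lies in all components other than the $P_\emptyset$-primary one. That component therefore does not contain $P_\emptyset^{n-3}$.

Let $J=\ini_\omega(I_{T(G)})$, let $J'$ be its saturation with respect to $P_\emptyset$, and let $<$ be a monomial order refining $\omega$. Then $\ini_<(J')/\ini_<(J)$ has the same Hilbert function as $J'/J$, and hence finite length. So both lower bounds also hold for the monomial ideal $\ini_<(J)=\ini_<(I_{T(G)})$.
\end{ex}

\begin{rem}\label{open}
We have not determined the best constant in Theorem \ref{size}. The initial ideal $(x_1^V)$ of $(x_1^V-x_0^{V-1}x_2)$ shows that the exponent cannot be less than $V$, and we do not know whether $V$ always suffices.

The models of Section \ref{rea} change the set of generators, so we do not classify the sets $\Ac(T,\omega)$ for one fixed $T$. Finally, Theorem \ref{main}(iii) is exact in terms of $\mu$. Since $\kappa\le\mu-1$, it also classifies the sets that occur with $\kappa=0$ and with $\kappa\le1$. For $k\ge2$, the $(k+1)$-chain property is sufficient for a model with $\kappa\le k$, and the $2^k$-chain property is necessary. Example \ref{cube} attains the latter bound, but we have no exact criterion on a prescribed triangulation.
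\end{rem}

\end{document}
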